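\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sphere}{\mathbb{S}^{N-1}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\tp}{\mathrm{T}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The rate of convergence of the critical mean-field $O(N)$ magnetization\\ via integration by parts on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Garoni, Perez and Zhou that, for $N\ge2$, the rescaled magnetization of the critical mean-field $O(N)$ model on $n$ spins is within Wasserstein distance $O(n^{-1/2})$ of its quartic limit. Adding Gaussian noise of size $n^{-1/4}$ makes the density of the magnetization explicit. One integration by parts on the sphere shows that this noise moves the law by only $O(n^{-1/2})$.
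\end{abstract}

\section{Introduction}
Stanley's $O(N)$ model~\cite{Stanley} assigns to each site a spin in the unit sphere $\sphere\subset\RR^N$. Let $\nu$ be the uniform probability measure on $\sphere$. In the mean-field model with $n\ge1$ sites and inverse temperature $\beta\ge0$, the configuration $\sigma=(\sigma_1,\dots,\sigma_n)$ has density with respect to $\nu^{\otimes n}$ proportional to
\begin{equation}\label{eq:model}
  \exp\left(\frac{\beta}{2n}|S_n|^2\right),\qquad\text{where } S_n:=\sum_{i=1}^n\sigma_i
\end{equation}
is the magnetization.

For $\beta<N$ the fluctuations of $S_n$ are Gaussian and of order $\sqrt n$; see~\cite{EN,KM,KN}. At the critical value $\beta=N$ they are of order $n^{3/4}$, and the law of $n^{-3/4}S_n$ tends to
\begin{equation}\label{eq:mu}
  \mu(\diff x)\propto\exp(-a_N|x|^4)\,\diff x,\qquad a_N:=\frac{N^2}{4(N+2)}.
\end{equation}
This is due to Simon and Griffiths~\cite{SG} for $N=1$, and to Dunlop and Newman~\cite{DN} for $N\ge2$.

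For $N=1$, Stein's method gives the rate $n^{-1/2}$ in Kolmogorov distance~\cite{CS,EL}. For $N\ge2$, rates for the scalar $|S_n|^2$ against smooth test functions were found in~\cite{KM,KN}. Garoni, Perez and Zhou~\cite{GPZ} then treated the full vector in the Wasserstein distance
\begin{equation}\label{eq:wass}
  d(\sL(X),\sL(Y)):=\sup_{h\in\Lip}|\EE h(X)-\EE h(Y)|,
\end{equation}
where $\Lip$ is the set of $1$-Lipschitz functions $\RR^N\to\RR$. Our purpose is to give a simpler proof of their main result, which reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{GPZ}}]\label{thm:main}
Let $N\ge2$, $\beta=N$ and $W_n:=n^{-3/4}S_n$. There is a constant $c(N)<\infty$ such that, for every $n\ge1$,
\[
  d(\sL(W_n),\mu)\le\frac{c(N)}{\sqrt n}.
\]
\end{theorem}

The proof in~\cite{GPZ} extends the multivariate Stein method of Fang, Shao and Xu~\cite{FSX} to potentials such as $|x|^4$, and applies it to a Glauber exchangeable pair. Most of the work goes into bounding three derivatives of a Langevin semigroup, by means of Bismut--Elworthy--Li formulae and a contraction theorem for diffusions. We do not solve a Stein equation, and so we neither need nor reprove the general approximation theorem~\cite[Theorem 2.2]{GPZ}. The argument below uses only calculus, and assumes no earlier result about the model.

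We start from the Hubbard--Stratonovich transformation, as in Ellis and Newman~\cite{EN}: after adding independent Gaussian noise of size $n^{-1/4}$ to $W_n$, one obtains an explicit density, which is within $O(n^{-1/2})$ of that of $\mu$. The difficulty is to remove the noise, since the obvious coupling costs $n^{-1/4}$. We view the noise as heat flow run for a time of order $n^{-1/2}$. It is then enough to bound $\EE\Delta f(W_n)$ essentially in terms of the \emph{first} derivative of $f$. At $\beta=N$, integration by parts in each spin gives exactly such a bound.

The earlier work closest to ours in method is that of Barhoumi-Andr\'eani, Butzek and Eichelsbacher~\cite{BBE}. For $N=1$, they obtain the rate $n^{-1/2}$ in the Fortet--Mourier and Kolmogorov distances from the representation of the spins as a mixture of i.i.d.\ sequences (see also~\cite{Pap}), by approximating the conditionally i.i.d.\ sum. We use that representation too, but only for one second moment. Heat-kernel smoothing of test functions is standard~\cite{Gotze}, as is integration by parts on the sphere, which appears as a Stein identity in~\cite{FGS} and as a Ward identity for lattice $O(N)$ models in~\cite{JHL}. Our contribution is to combine these two tools to undo the Hubbard--Stratonovich transformation without loss in the rate.

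Section~\ref{sec:smoothing} introduces the smoothed magnetization and states the two propositions we need. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from them. The propositions are proved in Sections~\ref{sec:density} and~\ref{sec:ibp}.

\subsection{Notation}
From now on $N\ge2$ and $\beta=N$, and we write
\[
  \eps:=n^{-1/4},\qquad W:=W_n=\eps^3S_n .
\]
Constants $c,C\in(0,\infty)$ depend only on $N$ and may change from line to line. We use $\ip{\cdot}{\cdot}$ for both the Euclidean and the Hilbert--Schmidt inner product, with norms $|\cdot|$ and $\|\cdot\|$ respectively. The $N\times N$ identity matrix is $\id$, and $\nabla$, $\nabla^2$, $\Delta$ are the gradient, Hessian and Laplacian on $\RR^N$. Finally, $Z$ is a standard Gaussian vector in $\RR^N$, independent of $\sigma$.

\section{Gaussian smoothing}\label{sec:smoothing}
Define the smoothed magnetization
\[
  X:=W+\frac{\eps}{\sqrt N}\,Z,
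\]
and for $y\in\RR^N$ put
\[
  \phi(y):=\int e^{N\ip{y}{s}}\,\nu(\diff s),\qquad \Phi(y):=\frac N2|y|^2-\log\phi(y).
\]
The following lemma is the classical Hubbard--Stratonovich transformation.

\begin{lemma}\label{lem:HS}
The Lebesgue density of $X$ is proportional to $e^{-n\Phi(\eps x)}$. Given $X=x$, the spins are i.i.d., each with law $\phi(\eps x)^{-1}e^{N\ip{\eps x}{s}}\,\nu(\diff s)$.
\end{lemma}

\begin{proof}
With respect to $\nu^{\otimes n}\otimes\diff x$, the pair $(\sigma,X)$ has density proportional to
\[
  \exp\left(\frac{N|W|^2}{2\eps^2}-\frac{N|x-W|^2}{2\eps^2}\right)
  =e^{-nN|\eps x|^2/2}\prod_{i=1}^n e^{N\ip{\eps x}{\sigma_i}}.
\]
Both claims can be read off from the right-hand side.
\end{proof}

Our first proposition compares $X$ with the limit.

\begin{proposition}\label{prop:X}
We have $d(\sL(X),\mu)\le C\eps^2$ and $\EE|X|^4\le C$.
\end{proposition}

The second will allow us to compare $X$ with $W$. It involves the random matrix
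\[
  T:=\frac1{\sqrt n}\sum_{i=1}^nQ(\sigma_i),\qquad Q(s):=Nss^\tp-\id .
\]

\begin{proposition}\label{prop:ibp}
For every smooth $f:\RR^N\to\RR$,
\begin{equation}\label{eq:ibp}
  (N-1)\,\EE\Delta f(W)=N\,\EE\ip{TW}{\nabla f(W)}+\eps^2\,\EE\ip{T}{\nabla^2f(W)}.
\end{equation}
Moreover, $\EE\|T\|^2\le C$.
\end{proposition}

\begin{remark}
The identity~\eqref{eq:ibp} is exact, and the factor $N-1$ is where the hypothesis $N\ge2$ enters. The matrix $T/(2\sqrt n)$ is one of the remainder terms in~\cite[Section 3]{GPZ}, where its second moment is bounded by a different calculation.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
By Proposition~\ref{prop:X} and the triangle inequality, it suffices to prove that $d(\sL(W),\sL(X))\le C\eps^2$.

Fix $h\in\Lip$, and for $t>0$ let $h_t(x):=\EE h(x+\sqrt t\,Z)$. Then $h_t$ is smooth, $\partial_th_t=\frac12\Delta h_t$, and $h_t\to h$ uniformly as $t\downarrow0$. The gradient of $h$ exists almost everywhere and has norm at most $1$. Differentiating the convolution, first through $h$ and then through the Gaussian kernel, gives
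\[
  \nabla h_t(x)=\EE\nabla h(x+\sqrt t\,Z),\qquad
  \nabla^2h_t(x)=t^{-1/2}\,\EE\big[\nabla h(x+\sqrt t\,Z)\,Z^\tp\big].
\]
Hence $|\nabla h_t|\le1$ and $\|\nabla^2h_t\|\le\sqrt{N/t}$. Taking $f=h_t$ in~\eqref{eq:ibp}, we find
\begin{equation}\label{eq:laplacian}
  (N-1)\,|\EE\Delta h_t(W)|\le N\,\EE\big[\|T\|\,|W|\big]+\eps^2\sqrt{N/t}\;\EE\|T\|.
\end{equation}
Since $\EE h(X)=\EE h_{\eps^2/N}(W)$, the heat equation and~\eqref{eq:laplacian} yield
\[
  |\EE h(X)-\EE h(W)|=\frac12\left|\int_0^{\eps^2/N}\EE\Delta h_t(W)\,\diff t\right|
  \le\frac{\eps^2\,\EE\big[\|T\|\,|W|\big]+2\eps^3\,\EE\|T\|}{2(N-1)}.
\]
Now $\EE|W|^2=\EE|X|^2-\eps^2\le C$ by Proposition~\ref{prop:X}, and $\EE\|T\|^2\le C$ by Proposition~\ref{prop:ibp}. By the Cauchy--Schwarz inequality, the right-hand side is therefore at most $C\eps^2=C/\sqrt n$, uniformly in $h\in\Lip$. \qed

\section{Bounding the smoothed density}\label{sec:density}
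\begin{proof}[Proof of Proposition~\ref{prop:X}]
We first estimate $\Phi$. The odd moments of $\ip ys$ under $\nu$ vanish, and the even ones are
\[
  \int\ip ys^{2k}\,\nu(\diff s)=\frac{\EE\ip yZ^{2k}}{\EE|Z|^{2k}}
  =\frac{(2k-1)!!\,|y|^{2k}}{N(N+2)\cdots(N+2k-2)}.
\]
Writing $u:=N|y|^2/2$, we obtain
\begin{equation}\label{eq:series}
  \phi(y)=\sum_{k\ge0}b_k\frac{u^k}{k!},\qquad b_k:=\prod_{j=0}^{k-1}\frac{N}{N+2j}.
\end{equation}
Here $b_0=b_1=1$, $b_2=N/(N+2)$, and $0<b_k<1$ for $k\ge2$. Thus $\Phi(y)>0$ for $y\ne0$. Also $e^u-\phi(y)=u^2/(N+2)+O(u^3)$ as $y\to0$, so that
\[
  \Phi(y)=-\log\big(e^{-u}\phi(y)\big)=a_N|y|^4+O(|y|^6),\qquad y\to0 .
\]
At infinity, $1\le\phi(y)\le e^{N|y|}$ gives $\Phi(y)\sim N|y|^2/2$. As $\Phi$ is continuous, these three facts imply that for all $y\in\RR^N$,
\[
  \big|\Phi(y)-a_N|y|^4\big|\le C|y|^6,\qquad \Phi(y)\ge c\min\{|y|^2,|y|^4\}.
\]
Substituting $y=\eps x$, and using $n\eps^4=1$ and $\eps\le1$, we get
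\begin{equation}\label{eq:Phi}
  \big|n\Phi(\eps x)-a_N|x|^4\big|\le C\eps^2|x|^6,\qquad
  n\Phi(\eps x)\ge c\min\{|x|^2,|x|^4\}\ge c(|x|^2-1).
\end{equation}

Let $g_n(x):=e^{-n\Phi(\eps x)}$ and $g(x):=e^{-a_N|x|^4}$, with integrals $z_n$ and $z$. By Lemma~\ref{lem:HS} and~\eqref{eq:mu}, the densities of $X$ and $\mu$ are $g_n/z_n$ and $g/z$. From~\eqref{eq:Phi} and the inequality $|e^{-p}-e^{-q}|\le|p-q|\,e^{-\min\{p,q\}}$,
\[
  g_n(x)+g(x)\le Ce^{-c|x|^2},\qquad |g_n(x)-g(x)|\le C\eps^2|x|^6e^{-c|x|^2}.
\]
In particular $|z_n-z|\le C\eps^2$. The first bound in~\eqref{eq:Phi} also shows that $g_n\ge c$ on the unit ball, so $z_n\ge c$. Consequently $\EE|X|^4\le C$, and
\[
  \left|\frac{g_n(x)}{z_n}-\frac{g(x)}z\right|
  \le\frac{|g_n(x)-g(x)|}{z_n}+\frac{|z_n-z|}{z_nz}\,g(x)
  \le C\eps^2(1+|x|^6)\,e^{-c|x|^2}.
\]
In~\eqref{eq:wass} we may assume $h(0)=0$, so that $|h(x)|\le|x|$. Integrating the last display against $|x|$ then gives $d(\sL(X),\mu)\le C\eps^2$.
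\end{proof}

\section{Proving Proposition~\ref{prop:ibp}}\label{sec:ibp}
Recall that if $G:\RR^N\to\RR$ is smooth, then the spherical gradient and Laplacian of its restriction to $\sphere$ are given at the point $s$ by
\begin{equation}\label{eq:sphere}
  \Pi(s)\nabla G(s)\qquad\text{and}\qquad \ip{\Pi(s)}{\nabla^2G(s)}-(N-1)\ip{s}{\nabla G(s)},
\end{equation}
where $\Pi(s):=\id-ss^\tp$ is the projection onto the tangent space.

\begin{proof}[Proof of Proposition~\ref{prop:ibp}]
Let $F(\sigma):=f(W)$ and $H(\sigma):=N|S_n|^2/(2n)$, and write $\nabla_i$, $\Delta_i$ for the spherical gradient and Laplacian in the variable $\sigma_i$. The spherical divergence of $e^H\nabla_iF$ integrates to zero over $\sigma_i\in\sphere$. Since $\sigma$ has density proportional to $e^H$, this says that
\[
  \EE\big[\Delta_iF+\ip{\nabla_iH}{\nabla_iF}\big]=0 .
\]
By~\eqref{eq:sphere}, with all derivatives of $f$ evaluated at $W$,
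\begin{gather*}
  \nabla_iH=N\eps\,\Pi(\sigma_i)W,\qquad \nabla_iF=\eps^3\,\Pi(\sigma_i)\nabla f,\\
  \Delta_iF=\eps^6\ip{\Pi(\sigma_i)}{\nabla^2f}-(N-1)\,\eps^3\ip{\sigma_i}{\nabla f}.
\end{gather*}
Summing over $i$, and setting $A:=N\eps^4\sum_{i=1}^n\Pi(\sigma_i)=(N-1)\id-\eps^2T$, we obtain
\[
  \EE\left[\frac{\eps^2}{N}\ip{A}{\nabla^2f}-(N-1)\ip{W}{\nabla f}+\ip{AW}{\nabla f}\right]=0 .
\]
The last two terms add up to $-\eps^2\ip{TW}{\nabla f}$; this cancellation is where the identity uses $\beta=N$. Multiplying by $N/\eps^2$ gives~\eqref{eq:ibp}.

It remains to bound $T$. The function $Q$ is even, has mean zero under $\nu$, and satisfies $\|Q(s)\|^2=N^2-N\le N^2$. So by Lemma~\ref{lem:HS}, with $y:=\eps X$,
\[
  M:=\EE[Q(\sigma_1)\mid X]=\frac1{\phi(y)}\int Q(s)\big(\cosh(N\ip ys)-1\big)\,\nu(\diff s).
\]
The factor $\cosh(N\ip ys)-1$ is nonnegative and has integral $\phi(y)-1$. Since $\Phi\ge0$ by~\eqref{eq:series}, it follows that
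\[
  \|M\|\le N\left(1-\frac1{\phi(y)}\right)\le N\log\phi(y)\le\frac{N^2}2\,\eps^2|X|^2 .
\]
The spins are conditionally i.i.d.\ given $X$, so $\EE\ip{Q(\sigma_i)}{Q(\sigma_j)}=\EE\|M\|^2$ whenever $i\ne j$. Therefore
\[
  \EE\|T\|^2=\EE\|Q(\sigma_1)\|^2+(n-1)\,\EE\|M\|^2\le N^2+\frac{N^4}4\,\EE|X|^4,
\]
which is at most $C$ by Proposition~\ref{prop:X}.
\end{proof}

\end{document}
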